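# A strong invariance principle for decoupled renewal processes with arbitrary step distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nondegenerate step distribution, we couple the centred decoupled renewal process with a Gaussian process of the same covariance. The error on $[0,t]$ is almost surely $O(\log^3V(t))$, where $V$ is the renewal function, and the constant is absolute. No coupling achieves $o(\log V(t))$. This gives a functional central limit theorem with a rate, without moment, regular variation or smoothness assumptions. We also settle the case of tail index $1$, where the scaling limit is a log-correlated Gaussian field.

## 1. Introduction and results

Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent copies of a nondegenerate random variable $\xi\ge0$. Let $\hat S_1,\hat S_2,\dots$ be independent, with $\hat S_n$ distributed as $S_n$. Put
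$$F_n(t)=\mathbb P\{S_n\le t\},\qquad \hat N(t)=\sum_{n\ge1}\mathbf 1\{\hat S_n\le t\},\qquad V(t)=\sum_{n\ge1}F_n(t),\qquad Y=\hat N-V.$$
The covariance of $Y$ is
$$\Gamma(s,t)=\sum_{n\ge1}F_n(s)(1-F_n(t)),\qquad s\le t,$$
and we write $\sigma^2(t)=\Gamma(t,t)$. For independent Brownian bridges $B_n$, the Gaussian process
$$G(t)=\sum_{n\ge1}B_n(F_n(t))$$
has the same covariance. It is càdlàg by Lemma 7 below.

### Previous results

* Fenzl and Lambert [3] proved a functional central limit theorem (FCLT) for exponential $\xi$. In this case $\hat N(r^2)$ is distributed as the disk counting process of the infinite Ginibre ensemble.
* Alsmeyer, Iksanov and Kabluchko [1, Theorem 2.1] proved an FCLT when $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$ and $V$ is Lipschitz.
* Dong, Feshchenko and Iksanov [2] proved an FCLT for regularly varying tails of index $-\alpha$ with $\alpha\in[0,1)$, and pointed out that the Lipschitz assumption can be dropped. Building on [5], they also proved laws of the single and iterated logarithm. They explicitly leave aside $\alpha=1$.
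* For general $\xi$, Buraczewski, Iksanov and Marynych [4] showed that $\sigma(t)\to\infty$, which gives the one-dimensional central limit theorem.

These FCLTs are weak limit theorems without rates, and all require regular variation or finite variance. To my knowledge no strong approximation was known, even for the Ginibre ensemble.

### New results

Put $\Delta(t)=\sup_{0\le s\le t}|Y(s)-G(s)|$ and $L(t)=\log(e+V(t))$. We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$.

**Theorem 1 (strong invariance principle).** There is an absolute constant $C$ such that the following holds for every nondegenerate $\xi\ge0$.

(a) The sequences $(\hat S_n)$ and $(B_n)$ can be constructed on one probability space so that
$$\|\Delta(t)\|_p\le C\,L(t)\,(L(t)+p)^2\quad(t\ge0,\ p\ge1),\qquad \limsup_{t\to\infty}\frac{\Delta(t)}{\log^3V(t)}\le C\quad\text{a.s.}$$

(b) Every coupling satisfies $\liminf_{t\to\infty}\Delta(t)/\log V(t)\ge1/40$ a.s.

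(c) There is $c_\xi>0$ such that $\sigma^2(t)\ge c_\xi\sqrt{V(t)}$ for large $t$. In particular, the coupling in (a) satisfies $\Delta(t)=O(\log^3\sigma(t))$ a.s.

For example, the Ginibre count in the disk of radius $r$ has fluctuations of order $r^{1/2}$, and it can be realised as $r^2+G(r^2)+O(\log^3r)$ a.s. The optimal power of the logarithm in Theorem 1 lies between $1$ and $3$; I do not determine it.

To state an FCLT for all laws, we measure time by $V$. Put
$$V^{\leftarrow}(x)=\inf\{s\ge0:V(s)>x\},\qquad T_t(u)=V^\leftarrow\big(V(t)+u\sigma^2(t)\big),$$
$$Z_t(u)=\frac{Y(T_t(u))}{\sigma(t)},\qquad \tilde Z_t(u)=\frac{G(T_t(u))}{\sigma(t)},\qquad u\in\mathbb R.$$

**Theorem 2 (FCLT for every law).** For every nondegenerate $\xi\geq 0$ and every sequence $t_k\to\infty$, the sequence $(Z_{t_k})$ is tight in $(D(\mathbb R),J_1)$. Each limit point is a continuous centred Gaussian process $X$ with
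$$\mathbb EX(0)^2=1,\qquad \mathbb E(X(u)-X(v))^2\le|u-v|.$$
The sequence converges if and only if its covariance functions converge pointwise. On each $D[-R,R]$, the Prokhorov distance between the laws of $Z_t$ and $\tilde Z_t$ is $O(\sigma(t)^{-1}\log^3\sigma(t))$.

The same proof recovers the FCLTs of [1, 2, 3] from their covariance computations; see Section 5.

For the missing index, suppose that $\bar F(x):=\mathbb P\{\xi>x\}=\ell(x)/x$ with $\ell$ slowly varying. The mean may be finite or infinite. Put
$$m(t)=\mathbb E(\xi\wedge t),\qquad b(t)=\frac{t\ell(t)}{m(t)^2},$$
and choose $a(t)$ so that $t\bar F(a(t))/m(t)\to1$.

**Theorem 3 (index one).** Under this assumption, the following hold as $t\to\infty$.

(a) We have $\sigma^2(t)\sim t\,[m(t)-m(a(t))]/m(t)^2$ and $\sigma^2(t)/b(t)\to\infty$.

(b) For all $R,\gamma>0$, the random functions $u\mapsto\mathbf 1_{[0,R]}(u)\,Y(ut)/\sqrt{b(t)}$ converge in law in the Sobolev space $H^{-\gamma}(\mathbb R)$. The limit is the centred Gaussian field on $[0,R]$ with symmetric covariance kernel
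$$\mathcal K(u,v)=v\log\frac v{v-u}-u,\qquad 0\le u<v.$$

(c) For distinct $u_1,\dots,u_k>0$, the variables $Y(u_it)/\sigma(u_it)$ converge jointly in law to independent standard normal variables.

For instance, if $\bar F(t)\sim1/t$, then $b(t)\sim t/\log^2t$, whereas $\sigma^2(t)\sim t\log\log t/\log^2t$.

The main tool is a coupling for arbitrary independent variables. For identically distributed variables, Komlós, Major and Tusnády [7] obtain the error $O(\log n)$.

**Theorem 4.** Any independent real random variables $X_1,\dots,X_n$, with distribution functions $F_1,\dots,F_n$, can be coupled with independent Brownian bridges $B_1,\dots,B_n$ so that for all $p\ge1$,
$$\Big\|\sup_{t\in\mathbb R}\Big|\sum_{i=1}^n\big(\mathbf 1\{X_i\le t\}-F_i(t)-B_i(F_i(t))\big)\Big|\,\Big\|_p\le C\log(2n)\,(p+\log n)^2,$$
where $C$ is absolute.

The proof uses the martingale embedding method of Eldan, Mikulincer and Zhai [6], which builds on Eldan's multidimensional Skorokhod embedding. They bound the Euclidean error for i.i.d. sums by a trace inequality, which costs the square root of the dimension. We use an operator norm estimate instead (Lemma 5), which controls each linear functional at polylogarithmic cost.

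### Standard tools

We use Slepian's inequality, basic facts on regular variation [12], and the following three inequalities. In Sections 2–4, $C$ denotes absolute constants.

* **Matrix Bernstein** [8, Theorem 1.4]. Let $Z_i$ be independent centred symmetric $d\times d$ matrices with $|Z_i|_{\rm op}\le w$ and $|\sum\mathbb EZ_i^2|_{\rm op}\le v$. Then
$$\mathbb P\Big\{\Big|\sum Z_i\Big|_{\rm op}\ge\varepsilon\Big\}\le2d\exp\Big(-\frac{\varepsilon^2}{2v+2w\varepsilon/3}\Big).$$
* **Burkholder–Davis–Gundy** [9]. A continuous martingale $\mathcal M$ starting at $0$ satisfies $\|\mathcal M_\infty\|_p\le C\sqrt p\,\|\langle\mathcal M\rangle_\infty^{1/2}\|_p$ for $p\ge2$.
* **Kolmogorov–Rogozin** [10, Chapter III]. With $Q(X;x)=\sup_y\mathbb P\{y\le X\le y+x\}$, we have $Q(S_n;x)\le C[n(1-Q(\xi;x))]^{-1/2}$ for $x>0$.

## 2. A Gaussian coupling for random vectors

**Lemma 5.** Let $P_1,\dots,P_n$ be independent random orthogonal projections in $\mathbb R^d$. Put $A=\sum P_i$ and $M=\mathbb EA$. For $p\ge\log(8nd)$,
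$$\big\|\,|A^{1/2}-M^{1/2}|_{\rm op}\big\|_p\le Cp.$$

*Proof.* Fix $x\ge1$. For $\lambda\ge x$, put $U=(M+\lambda I)^{-1/2}$ and $Z_i=U(P_i-\mathbb EP_i)U$. Since $0\preceq UP_iU\preceq\lambda^{-1}I$, we have $|Z_i|_{\rm op}\le1/\lambda$ and
$$\sum\mathbb EZ_i^2\preceq\sum\mathbb E(UP_iU)^2\preceq\lambda^{-1}UMU\preceq\lambda^{-1}I.$$
Apply the matrix Bernstein inequality with $\varepsilon=\frac12\sqrt{x/\lambda}$ to each of the values $\lambda=2^jx$, $0\le j\le\lceil\log_2(n+1)\rceil$. Outside an event of probability at most $4nd\,e^{-x/10}$, we get, for all these $\lambda$ and all $y,z\in\mathbb R^d$,
$$|\langle y,(A-M)z\rangle|\le\tfrac12\sqrt{x/\lambda}\;|(M+\lambda I)^{1/2}y|\;|(M+\lambda I)^{1/2}z|.\tag{1}$$

Assume (1). Let $\mathsf a=(A+xI)^{1/2}$ and $\mathsf b=(M+xI)^{1/2}$. Their spectra lie in $[r_0,r_1]=[\sqrt x,\sqrt{x+n}]$. Taking $\lambda=x$ and $z=y$ in (1) gives $|\mathsf by|^2\le2|\mathsf ay|^2$.

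For unit vectors $y,z$, put $w=\max(|\mathsf by|^2,|\mathsf bz|^2)\in[x,x+n]$. One of our values of $\lambda$ lies in $[w,2w]$. For this value, the right side of (1) is at most $\sqrt{x\lambda}\le\sqrt{2xw}$. By homogeneity, for all $y,z$,
$$|\langle y,(A-M)z\rangle|\le2\sqrt x\,\big(|\mathsf ay|\,|z|+|y|\,|\mathsf bz|\big).\tag{2}$$

Differentiating $e^{-s\mathsf a}(\mathsf a-\mathsf b)e^{-s\mathsf b}$ in $s$ shows that
$$\mathsf a-\mathsf b=\int_0^\infty e^{-s\mathsf a}(A-M)e^{-s\mathsf b}\,ds.$$
Hence (2) gives, for unit $y,z$,
$$|\langle y,(\mathsf a-\mathsf b)z\rangle|\le2\sqrt x\int_0^\infty\big(|\mathsf ae^{-s\mathsf a}y|+|\mathsf be^{-s\mathsf b}z|\big)\,ds.$$
We have $|\mathsf ae^{-s\mathsf a}y|\le r_1$ for all $s$, and $|\mathsf ae^{-s\mathsf a}y|\le r_0e^{-sr_0}$ for $s\ge1/r_0$. So its integrals over $(0,1/r_1)$ and $(1/r_0,\infty)$ are each at most $1$. By the spectral theorem, $\int_0^\infty s|\mathsf ae^{-s\mathsf a}y|^2ds=1/4$. By Cauchy–Schwarz, the integral over the remaining range is therefore at most $\frac12\sqrt{\log(r_1/r_0)}$. The same bounds hold for $\mathsf b$.

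Finally, $\mathsf a-A^{1/2}$ and $\mathsf b-M^{1/2}$ have norm at most $\sqrt x$. Thus
$$\mathbb P\big\{|A^{1/2}-M^{1/2}|_{\rm op}>C\sqrt{x\log(8n)}\big\}\le4nd\,e^{-x/10},\qquad x\ge1.$$
Integrating this tail bounds the $L^p$ norm by $C\sqrt{(p+\log(4nd))\log(8n)}\le Cp$. ∎

**Proposition 6.** Let $v_1,\dots,v_k\in\mathbb R^d$ be affinely independent, with $|v_j|\le\beta$. Let $\eta_1,\dots,\eta_n$ be independent with values in $\{v_1,\dots,v_k\}$, and put $S=\sum(\eta_i-\mathbb E\eta_i)$. Then $(\eta_i)$ can be coupled with a centred Gaussian vector $g$ having the covariance of $S$, so that
$$\|\langle\theta,S-g\rangle\|_p\le C\beta|\theta|\,p^2\qquad(\theta\in\mathbb R^d,\ p\ge\log(8nd)).$$

*Proof.* **Embedding.** Let $W_0,\dots,W_n$ be independent standard Brownian motions in $\mathbb R^d$, with joint filtration $(\mathcal F_s)$. Define a process in the simplex with vertices $v_j$ by
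$$\eta_i(0)=\mathbb E\eta_i,\qquad d\eta_i(s)=P_i(s)\,dW_i(s),$$
where $P_i(s)$ is the orthogonal projection onto the direction space of the smallest face containing $\eta_i(s)$. Explicitly, run Brownian motion in that face until it hits the relative boundary, and then continue in the smaller face.

After finitely many stages the process stops at a vertex, at a time $\tau_i$. It is a bounded martingale and barycentric coordinates are unique, so $\eta_i(\infty)$ has the law of $\eta_i$. We take $\eta_i=\eta_i(\infty)$.

The process $|\eta_i(s)|^2-\int_0^s\operatorname{tr}P_i(u)\,du$ is a martingale, and $\operatorname{tr}P_i\ge1$ before $\tau_i$. Hence $\mathbb E[(\tau_i-s)_+\mid\mathcal F_s]\le\beta^2$, and so $\mathbb P\{\tau_i>s+2\beta^2\}\le\frac12\mathbb P\{\tau_i>s\}$. Therefore
$$\sum_i\mathbb P\{\tau_i>s\}\le\nu_s:=2n\,2^{-s/(2\beta^2)}.\tag{3}$$

**Coupling.** Put $A_s=\sum_iP_i(s)$ and $M_s=\mathbb EA_s$. Let $H_s$ be the pseudo-inverse of $A_s^{1/2}$, and let $\Pi_s$ be the projection onto the range of $A_s$. Define
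$$dW(s)=H_s\sum_{i=1}^nP_i(s)\,dW_i(s)+(I-\Pi_s)\,dW_0(s).$$
The bracket of $W$ has derivative $H_sA_sH_s+I-\Pi_s=I$, so $W$ is a standard Brownian motion. Since $\Pi_sP_i(s)=P_i(s)$, we have $S=\int_0^\infty A_s^{1/2}\,dW(s)$. Set
$$g=\int_0^\infty M_s^{1/2}\,dW(s).$$
The integrand is deterministic, so $g$ is centred Gaussian. Its covariance is $\int_0^\infty M_s\,ds=\operatorname{Cov}S$.

**Error.** Let $D_s=|A_s^{1/2}-M_s^{1/2}|_{\rm op}$. We claim that
$$\|D_s\|_p\le Cp\,\nu_s^{1/(2p)}.$$
If $\nu_s\ge1$, this follows from Lemma 5. Suppose $\nu_s<1$. By (3), both $\mathbb P\{A_s\ne0\}$ and $|M_s|_{\rm op}$ are at most $\nu_s$. Splitting according to whether $A_s=0$, and using Cauchy–Schwarz, gives
$$\|D_s\|_p\le\|D_s\|_{2p}\,\nu_s^{1/(2p)}+\nu_s^{1/2}.$$
Lemma 5 again proves the claim.

Since $(2n)^{1/p}\le e$, we have $\int_0^\infty\nu_s^{1/p}ds\le C\beta^2p$. The Burkholder–Davis–Gundy and Minkowski inequalities now give
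$$\|\langle\theta,S-g\rangle\|_p\le C\sqrt p\,|\theta|\Big(\int_0^\infty\|D_s\|_p^2\,ds\Big)^{1/2}\le C\beta|\theta|p^2.\qquad∎$$

## 3. Proof of Theorem 4

In this section $(X_i)$ is any finite or countable family of independent variables whose distribution functions $F_i$ have an everywhere finite sum $H=\sum F_i$. We write $Y(t)=\sum(\mathbf 1\{X_i\le t\}-F_i(t))$ and $G(t)=\sum B_i(F_i(t))$.

**Lemma 7.** The series $G$ converges a.s. uniformly on each half-line $(-\infty,T]$. Let $W$ be a real Brownian motion. For every countable set $E$ of pairs and every $p\ge1$,
$$\Big\|\sup_{(s,t)\in E}|G(t)-G(s)|\Big\|_p\le\Big\|\sup_{(s,t)\in E}|W(H(t))-W(H(s))|\Big\|_p.\tag{4}$$
If an interval $I$ satisfies $\sum_i\mathbb P\{X_i\in I\}\le1$, then the oscillations of $Y$ and $G$ on $I$ have $L^p$ norms at most $Cp$.

*Proof.* Take independent standard normal variables $\zeta_i$, independent of the bridges. The Gaussian process $G+\sum\zeta_iF_i$ has covariance $H(s\wedge t)$, which is that of $W\circ H$. Conditioning on the bridges and applying Jensen's inequality gives (4).

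Apply (4) first to a finite block $J$ of indices. It shows that the supremum norm of the block sum on $(-\infty,T]$ has $L^2$ norm at most $C(\sum_{i\in J}F_i(T))^{1/2}$. The supremum norms of partial sums form a submartingale, so Doob's inequality yields a.s. uniform convergence.

The oscillation bound for $G$ follows from (4) and right-continuity. The oscillation of $Y$ on $I$ is at most $1+N_I$, where $N_I=\#\{i:X_i\in I\}$, and $\mathbb Ee^{N_I}\le e^{e-1}$. ∎

*Proof of Theorem 4.* Consider the points $\inf\{t:H(t)\ge j\}$ for $1\le j<n$. These points and the complementary open intervals partition $\mathbb R$ into ordered cells $I_1,\dots,I_k$, with $k<2n$. Each open cell satisfies $\sum_i\mathbb P\{X_i\in I_j\}\le1$.

Let $m=\lceil\log_2(2n)\rceil$. Let $\mathcal D$ be the family of dyadic blocks of $\{1,\dots,2^m\}$, including singletons, so that $d=|\mathcal D|<8n$. The vectors
$$v_j=(\mathbf 1\{j\in D\})_{D\in\mathcal D}$$
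are linearly independent, and $|v_j|^2=m+1$. Put $\eta_i=v_j$ when $X_i\in I_j$.

Each set $\{1,\dots,j\}$ is a disjoint union of at most $m+1$ dyadic blocks. Hence there is $\theta_j$ with
$$|\theta_j|^2\le m+1,\qquad\langle\theta_j,\eta_i\rangle=\mathbf 1\{X_i\in I_1\cup\dots\cup I_j\}.$$
Thus $\langle\theta_j,S\rangle$ is the value of $Y$ at the right end of $I_j$, understood as a left limit if $I_j$ is open.

Apply Proposition 6. By equality of covariances, $(\langle\theta_j,g\rangle)_j$ has the law of the corresponding values of $G$. Sample $(X_i)$ from its conditional law given $(\eta_i)$. Sample $(B_i)$ from its conditional law given that these values of $G$ equal $(\langle\theta_j,g\rangle)_j$. Both families then have the required laws, and
$$\sup_t|Y(t)-G(t)|\le\max_{j\le k}\big(|\langle\theta_j,S-g\rangle|+\operatorname{osc}_{I_j}Y+\operatorname{osc}_{I_j}G\big).$$
Put $q=p+\log(64n^2)$, so that $q\ge\log(8nd)$ and $k^{1/q}\le e$. By Proposition 6 and Lemma 7, the right side has $L^q$ norm at most $C(m+1)q^2$. ∎

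## 4. Proof of Theorem 1

We return to the notation of Section 1. Since the steps are nonnegative,
$$F_{n+1}\le F_n,\qquad F_{m+n}\le F_mF_n.\tag{5}$$
Put $\kappa=1+V(0)$. By the strong Markov property at the first visit of $(S_n)$ to a point, the jumps of $V$ are at most $\kappa$. Hence
$$x_+\le V(V^\leftarrow(x))\le x_++\kappa,\qquad x\in\mathbb R.\tag{6}$$

### Part (a)

Let $n_j=2^{2^j}$. Split the indices into the blocks $\{1,2\}$ and $(n_{j-1},n_j]$, $j\ge1$. Apply Theorem 4 independently in each block. This construction does not depend on $t$ or $p$.

Given $t$, let $k\ge0$ be least with $n_k\ge V(t)^2$. Then $2^k\le CL(t)$. The blocks up to $n_k$ contribute at most
$$C\sum_{j\le k}2^j(p+2^j)^2\le CL(t)(p+L(t))^2$$
to $\|\Delta(t)\|_p$. For the remaining indices, (5) gives
$$\sum_{n>n_k}F_n(t)\le F_{n_k}(t)V(t)\le V(t)^2/n_k\le1.$$
By Lemma 7 with $I=(-\infty,t]$, they contribute at most $Cp$. This proves the moment bound.

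Now take $t_j=V^\leftarrow(j)$ and $p=L(t_j)\ge\log j$. Markov's inequality gives
$$\mathbb P\{\Delta(t_j)>CL(t_j)^3\}\le e^{-2p}\le j^{-2}.$$
The almost sure bound follows from the Borel–Cantelli lemma, (6) and the monotonicity of $\Delta$.

### Part (c)

**Lemma 8.** There is $K=K(\xi)$ such that $F_n(t)-F_{n+1}(t)\le K/\sqrt n$ for all $t\ge0$ and $n\ge1$.

*Proof.* Put $\psi(x)=\mathbb P\{\xi\ge x\}$, and choose $x_0>0$ with $\mathbb P\{\xi<x_0/2\}\ge1/2$. A closed interval of length $x/2$ misses either $[0,x/2)$ or $[x,\infty)$. Hence $1-Q(\xi;x/2)\ge\psi(x)$ for $x\ge x_0$. Since $Q(S_n;x)\le2Q(S_n;x/2)$, the Kolmogorov–Rogozin inequality gives
$$Q(S_n;x)\le C_\xi\,(n\psi(x))^{-1/2}$$
for $x\ge x_0$. This bound also holds for $x<x_0$. Indeed, nondegeneracy gives $x_1>0$ with $Q(\xi;x_1)<1$, and $Q(S_n;x_0)\le\lceil x_0/x_1\rceil Q(S_n;x_1)$.

Since $\mathbb P\{\psi(\xi)\le u\}\le u$, we have $\mathbb E\psi(\xi)^{-1/2}\le2$. Conditioning on $\xi_{n+1}$ yields
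$$F_n(t)-F_{n+1}(t)=\mathbb P\{t-\xi_{n+1}<S_n\le t\}\le2C_\xi/\sqrt n.\qquad∎$$

Summing a geometric series with the help of (5), we see that
$$F_n(t)\le1/2\quad\Longrightarrow\quad V(t)+1\le2n.\tag{7}$$
Let $t$ be large, and let $m$ be least with $F_m(t)\le1/2$. Then $m\ge V(t)/2$. By Lemma 8, at least $\lfloor\sqrt{m-1}/(4K)\rfloor$ indices $n\ge m$ satisfy $F_n(t)\in[1/4,1/2]$. Each contributes at least $3/16$ to $\sigma^2(t)$. This proves (c).

### Part (b)

Let $x$ be a large integer. Put
$$h=\tfrac1{20}\log x,\qquad k=\lfloor x/(3h)\rfloor,\qquad s_i=V^\leftarrow(x/2+3ih/2)\quad(0\le i\le k).$$
Then $s_k\le V^\leftarrow(x)$. By (6), $h\le V(s_i)-V(s_{i-1})\le2h$.

We claim that $p_{n,i}:=F_n(s_i)-F_n(s_{i-1})$ is at most $1/2$ for all $n$ and $i$. Otherwise $F_n(s_{i-1})<1/2$, so $n\ge x/4$ by (7). Lemma 8 then gives $p_{n',i}\ge1/4$ for $n\le n'\le n+\sqrt n/(4K)$. For large $x$ this contradicts $\sum_{n'}p_{n',i}\le2h$.

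The centred Gaussian variables $D_i=G(s_i)-G(s_{i-1})$ therefore satisfy
$$\operatorname{Var}D_i=\sum_np_{n,i}(1-p_{n,i})\ge h/2,\qquad\operatorname{Cov}(D_i,D_j)=-\sum_np_{n,i}p_{n,j}\le0\quad(i\ne j).$$
With $\Phi$ the standard normal distribution function, for large $x$,
$$\mathbb P\{D_i\le-3h\}\ge\Phi(-\sqrt{18h})\ge e^{-10h}=x^{-1/2}.$$
By Slepian's inequality,
$$\mathbb P\{D_i>-3h\text{ for all }i\}\le\prod_i\mathbb P\{D_i>-3h\}\le\exp(-kx^{-1/2}).$$
This is summable in $x$. So almost surely, for all large $x$, some $D_i$ is at most $-3h$.

On the other hand, $\hat N$ is nondecreasing, so $Y(s_i)-Y(s_{i-1})\ge-2h$ for every $i$. Hence $\Delta(V^\leftarrow(x))\ge h/2=(\log x)/40$ for all large $x$. Monotonicity of $\Delta$ and (6) finish the proof. ∎

## 5. Proof of Theorem 2

Fix $R>0$. By (6) and $\sigma^2\le V$,
$$V(T_t(v))-V(T_t(u))\le(v-u)\sigma^2(t)+\kappa\quad(u\le v),\qquad V(T_t(R))\le(1+R)V(t)+\kappa.\tag{8}$$
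Apply Theorem 1(a) with $p=L(T_t(R))$, together with Theorem 1(c) and Markov's inequality. For large $t$ we get
$$\mathbb P\Big\{\sup_{|u|\le R}|Z_t(u)-\tilde Z_t(u)|>C\,\frac{\log^3\sigma(t)}{\sigma(t)}\Big\}\le\frac1{V(t)}\le\frac1{\sigma^2(t)}.$$
This proves the Prokhorov bound and reduces the other assertions to $\tilde Z_t$.

By (4), (8) and Brownian scaling, for large $t$,
$$\mathbb E\sup_{\substack{u,v\in[-R,R]\\|u-v|<\delta}}|\tilde Z_t(u)-\tilde Z_t(v)|\le\mathbb E\sup_{\substack{x,y\in[0,2R+1]\\|x-y|\le\delta+\kappa/\sigma^2(t)}}|W(x)-W(y)|.$$
The right side tends to $0$ as $t\to\infty$ and then $\delta\to0$.

We also have $\operatorname{Var}(G(s')-G(s))\le|V(s')-V(s)|$. By (6) and (8), this gives $\operatorname{Var}\tilde Z_t(0)\to1$ and
$$\limsup_{t\to\infty}\mathbb E(\tilde Z_t(u)-\tilde Z_t(v))^2\le|u-v|.$$
Thus $(\tilde Z_{t_k})$ is tight and all its limit points are continuous. Centred Gaussian vectors converge in law exactly when their covariances converge, and the limit is then centred Gaussian. The remaining assertions follow. ∎

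**Remark.** The argument gives tightness and the covariance criterion for any nondecreasing right-continuous clocks $T_t$ and normalisation $\sqrt{b_t}$ such that $b_t\asymp\sigma^2(T_t(0))\to\infty$ and, uniformly for $-R\le u\le v\le R$,
$$V(T_t(v))-V(T_t(u))\le C_R(v-u)b_t+o(b_t).$$
For the clocks of [1, 3], this bound follows from $V(s+h)-V(s)\le1+V(h)=O(1+h)$. For those of [2], it follows from the regular variation of $V$.

## 6. Proof of Theorem 3

Fix $R\ge1$; the same estimates cover smaller $R$. Constants may now depend on $R$ and on the law of $\xi$, and $t$ is large. Write
$$a=a(t),\qquad r=t/m(t),\qquad\rho=m(a),\qquad\delta=r\bar F(t),\qquad b=b(t)=r\delta.$$
By Karamata's theorem, $m$ is slowly varying, $\delta=\ell(t)/m(t)\to0$, and
$$\mathbb E(\xi\wedge x)^k\le Cx^k\bar F(x)\qquad(k=2,4;\ x\text{ large}).\tag{9}$$
Since $r\bar F(a)\to1$, we have $a\to\infty$, $a=o(t)$ and $\rho=o(a)$. Moreover,
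$$r(m(x)-\rho)=\int_a^xr\bar F(y)\,dy\quad\text{is at most }2x\text{ for }x\ge a,\text{ and is }o(x)\text{ as }t,\,x/a\to\infty.\tag{10}$$
Taking $x=t$ gives $\rho\sim m(t)$, that is, $r\rho\sim t$.

Relation (13) below is a form of the known single big jump estimate; compare [11, Theorem 2.1]. We prove it with the uniformity we need.

**Lemma 9.** Uniformly in $n\ge1$ and $0\le s\le Rt$,
$$1-F_n(s)\le Cr\bar F((s-n\rho)\vee a),\tag{11}$$
$$F_n(s)\le C\exp(-c(n\rho-s)_+/a),\tag{12}$$
$$1-F_n(s)\sim n\bar F(s-n\rho)\quad\text{as }t\to\infty\text{ and }(s-n\rho)/a\to\infty.\tag{13}$$

*Proof.* For (11), put $x=s-n\rho$ and $y=x/(4R+1)$. If $y\le a$, then $r\bar F(x\vee a)$ is bounded away from $0$, so (11) holds. Otherwise $n\le2Rr$, and (10) gives $n(m(y)-\rho)\le4Ry$. By Chebyshev's inequality and (9),
$$1-F_n(s)\le n\bar F(y)+\mathbb P\Big\{\sum_{i\le n}\big((\xi_i\wedge y)-m(y)\big)>y\Big\}\le Cn\bar F(y)\le Cr\bar F(x).$$

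For (12), we may assume that $z=n\rho-s\ge a$. By (9) and the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
$$\mathbb Ee^{-\lambda(\xi\wedge a)}\le\exp(-\lambda\rho+C\lambda^2a^2/r),\qquad\lambda>0.$$
Chernoff's bound gives $F_n(s)\le\exp(-crz^2/(na^2))$. Since $n/r\le C(1+z/t)\le Cz/a$, this proves (12).

For (13), put $x=s-n\rho$ again and fix $\varepsilon\in(0,1/2)$. Then $n\bar F(\varepsilon x)\to0$. By (11) and (12), $(S_{n-1}-n\rho)/x\to0$ in probability, uniformly.

For each $i\le n$, consider the event that $\xi_i>(1+\varepsilon)x$, all other steps are at most $x$, and their sum exceeds $n\rho-\varepsilon x$. These events are disjoint, so
$$1-F_n(s)\ge(1-o(1))\,n\bar F((1+\varepsilon)x).$$
Conversely, splitting according to the size of the largest step,
$$1-F_n(s)\le n\bar F((1-\varepsilon)x)+n\bar F(\varepsilon x)\,\mathbb P\{S_{n-1}>n\rho+\varepsilon x\}+\mathbb P\Big\{\sum_{i\le n}(\xi_i\wedge\varepsilon x)>n\rho+x\Big\}.$$
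The second term is $o(n\bar F(x))$. By (10), $n(m(\varepsilon x)-\rho)=o(x)$. The fourth moment inequality and (9) therefore bound the third term by
$$C\varepsilon^4\big(n\bar F(\varepsilon x)+(n\bar F(\varepsilon x))^2\big)\sim C\varepsilon^3n\bar F(x),$$
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves (13). ∎

### The variance

Fix a large $K$, and consider $\sigma^2(t)=\sum_nF_n(t)(1-F_n(t))$. By (12), the terms with $t-n\rho\le Ka$ contribute
$$O(Ka/\rho)=O(Kt\ell(a)/\rho^2).$$
By (11) and (13), every other term equals $n\bar F(t-n\rho)$ up to a relative error that tends to $0$ uniformly as $t\to\infty$ and then $K\to\infty$.

In this range $n\bar F(t-n\rho)$ is bounded and increasing in $n$. Its sum therefore differs by $O(1)$ from
$$\rho^{-2}\int_{Ka}^t(t-x)\bar F(x)\,dx=\frac t{\rho^2}\Big(m(t)-m(a)+O\big(K\ell(a)+\ell(t)\big)\Big).$$
Since $t/a\to\infty$, the uniform convergence theorem for slowly varying functions gives
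$$\ell(a)+\ell(t)=o\Big(\int_a^t\ell(x)\frac{dx}x\Big)=o(m(t)-m(a)).$$
Together with $\rho\sim m(t)$, this proves (a).

### The covariance

Let $0\le u<v\le R$ and $\varepsilon\in(0,1)$. Put $h=((v-u)t)\vee a$. By (11) and Potter's bounds,
$$1-F_n(vt)\le C_\varepsilon\delta\Big(\frac t{(vt-n\rho)\vee a}\Big)^{1+\varepsilon}.$$
We split $\Gamma(ut,vt)=\sum_nF_n(ut)(1-F_n(vt))$ into two groups of terms. In each group, the variable $z$ below runs through an arithmetic progression with step $\rho\le a$.

* If $z=ut-n\rho\ge0$, then $(vt-n\rho)\vee a\ge(h+z)/2$. These terms sum to at most $C_\varepsilon b(t/h)^\varepsilon$.
* If $z=n\rho-ut>0$, then $(vt-n\rho)\vee a\ge h/(1+z/a)$. By (12), these terms sum to at most
$$C_\varepsilon\delta(t/h)^{1+\varepsilon}\sum_z(1+z/a)^2e^{-cz/a}\le C_\varepsilon b(t/h)^\varepsilon\,\frac ah.$$

Consequently,
$$0\le\Gamma(ut,vt)/b\le C_\varepsilon|u-v|^{-\varepsilon}.\tag{14}$$

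Now fix $u<v$. The second group contributes $o(b)$, because $a/h\to0$. In the first group put $y=n\rho/t\le u$. By (13), $1-F_n(vt)\sim\delta y/(v-y)$ uniformly. By (11), $F_n(ut)\to1$ uniformly for $y\le u-\eta$, for each $\eta>0$. The first group is thus a Riemann sum with mesh $\rho/t\sim1/r$, and
$$\frac{\Gamma(ut,vt)}b\longrightarrow\int_0^u\frac y{v-y}\,dy=\mathcal K(u,v).\tag{15}$$

### Convergence

The function $b$ is regularly varying with index $1$, and $V(t)=O(t)$. By Theorem 1, $\Delta(Rt)/\sqrt{b(t)}\to0$ a.s. It therefore suffices to prove (b) and (c) with $G$ in place of $Y$. Part (c) follows from (a) and (15), which show that the correlations tend to $0$.

For (b), put $g_t(u)=\mathbf 1_{[0,R]}(u)G(ut)/\sqrt{b(t)}$, and choose $0<\gamma'<\min(\gamma,1/2)$. The squared $H^{-\gamma'}$ norm is the quadratic form of a Bessel kernel, which is nonnegative and bounded by $C|u-v|^{2\gamma'-1}$. By (14) with $\varepsilon<2\gamma'$, the expectation $\mathbb E\|g_t\|^2_{H^{-\gamma'}}$ stays bounded.

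By Rellich's theorem, bounded sets of $H^{-\gamma'}$ with support in $[0,R]$ are relatively compact in $H^{-\gamma}$. Hence $(g_t)$ is tight in $H^{-\gamma}$.

For every Schwartz function $f$, the variable $\int fg_t$ is centred Gaussian. By (14), (15) and dominated convergence, its variance tends to
$$\int_0^R\!\!\int_0^Rf(u)f(v)\mathcal K(u,v)\,du\,dv.$$
This identifies the limit and proves (b). ∎

## References

1. G. Alsmeyer, A. Iksanov, Z. Kabluchko, *On decoupled standard random walks*, arXiv:2402.05488.
2. C. Dong, I. Feshchenko, A. Iksanov, *Limit theorems for decoupled renewal processes*, arXiv:2510.22847.
3. M. Fenzl, G. Lambert, *Precise deviations for disk counting statistics of invariant determinantal processes*, Int. Math. Res. Not. (2022), 7420–7494.
4. D. Buraczewski, A. Iksanov, A. Marynych, *On local large deviations for decoupled random walks*, arXiv:2508.05178.
5. D. Buraczewski, A. Iksanov, V. Kotelnikova, *Laws of the iterated and single logarithm for sums of independent indicators, with applications to the Ginibre point process and Karlin's occupancy scheme*, arXiv:2306.15027.
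6. R. Eldan, D. Mikulincer, A. Zhai, *The CLT in high dimensions: quantitative bounds via martingale embedding*, Ann. Probab. 48 (2020); arXiv:1806.09087.
7. J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I*, Z. Wahrsch. Verw. Gebiete 32 (1975).
8. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
9. E. Carlen, P. Krée, *$L^p$ estimates on iterated stochastic integrals*, Ann. Probab. 19 (1991).
10. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
11. Q. Berger, *Notes on random walks in the Cauchy domain of attraction*, Probab. Theory Related Fields 175 (2019).
12. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.
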